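\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}

\title{Latent adoption processes in one large network:\\ inference from a single cross-section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of \citet{starck}, individuals take an irreversible decision at a rate that depends on which of their peers have already taken it. The existing theory for one large network requires an observed order of adoptions and bounded degrees. I show that either requirement can be removed. Without the order, a single cross-section of a sparse network identifies the log-linear model for nonnegative peer effects of any size. Maximum likelihood then converges at the root-$N$ rate and a least-squares estimator is asymptotically normal. With the order, maximum likelihood is asymptotically normal and efficient with no bound on degrees. For small peer effects both requirements can be removed at once, and maximum likelihood remains normal and efficient. A counterexample shows that this is false for large peer effects.
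\end{abstract}

\section{Introduction}

A cross-section of outcomes does not record who influenced whom. Since \citet{manski}, the usual response has been to treat outcomes as an equilibrium and to draw identification from its reduced form, as in \citet{bdf}. This is unnatural for decisions such as vaccination or migration, which people do not revise when their peers move later. \medskip

\citet{starck} models such decisions as a latent race between exponential clocks whose rates change when peers adopt. For one large network, his Theorems 4 and 5 state that maximum likelihood is consistent and asymptotically normal if the order of adoptions is observed and degrees are bounded. He covers data without the order only when the sample consists of many independent groups of bounded size. Yet a survey often records one connected network and the adoption status of its members on one date. \medskip

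My first result is that such a survey is enough. Take the log-linear specification of \citet{starck} on a sparse network, directed or not, with nonnegative peer effects of arbitrary strength. Under a rank condition on the covariates and a lower bound on the size of the weighting matrix, the cross-section identifies the parameter globally. The maximum likelihood estimator converges at the root-$N$ rate, and a least-squares estimator is asymptotically normal. The argument uses individuals around whom nobody has adopted. Their odds of adoption have a closed form and obey a maximum principle. \medskip

The second result concerns degrees. When the order is observed, the same two conditions give identification, asymptotic normality and efficiency for every weighting matrix with bounded row and column sums, and for peer effects of any sign and size. \medskip

It is then natural to ask whether both requirements can be dropped together. They can when the peer effect is small. In general they cannot: I construct a network in which the order yields the root-$N$ rate, while no estimator based on the cross-section converges faster than $N^{-1/4}$. \medskip

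Two questions about the cross-section remain open. I do not prove identification for strongly negative peer effects. I also obtain the limit law of maximum likelihood itself only under condition \eqref{eq:weak} below; elsewhere, inference rests on least squares. \medskip

The closest other likelihood results use ordered data: \citet{ps} study cooperative sequential adsorption, and \citet{kl} study repeated infections on a fixed graph, for which they also propose estimators from unordered transmissions. \citet{stephan} develops moment estimators for a discrete-time latent diffusion, and \citet{hs} measure diffusion from two waves of outcomes. Estimation from one cross-section is better understood in Ising models, whose conditional probabilities are explicit. My condition on the weighting matrix is the one that \citet{ddp} use there. For the loss of information caused by growing degrees in linear-in-means models, see \citet{wj}.

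\section{Stochastic process, likelihood, and identification}

\subsection{Setup}

There are $N$ individuals. Their covariates and the weighting matrix $W$ are nonrandom and may change with $N$. If $W_{ij}>0$, then $j$ is a \emph{peer} of $i$ and $i$ is a \emph{follower} of $j$. The state $Y(t)\in\{0,1\}^N$ is a Markov chain started at $0$. In state $y$, each non-adopter $i$ adopts permanently at rate $\lambda_i(y;\theta)$. The process is stopped at a fixed date $S$. The parameter lies in a fixed compact convex set $\Theta\subset\mathbb R^p$. The leading specification in \citet{starck} is
\begin{equation}\label{eq:spec}
\ln\lambda_i(y;\theta)=x_i^\top\beta+\delta\,(Wy)_i,\qquad \theta=(\beta,\delta).
\end{equation}

For a function $f$ on $\{0,1\}^N$, let $\sigma_jf(y)$ be its value after $y_j$ is set to $1$, and let $\nabla_jf=\sigma_jf-f$. With $\|\cdot\|$ the supremum norm, define
\[
a_j(f)=\|\nabla_jf\|,\qquad d_j(f)=\|\nabla_jf\|+\sum_k\|\nabla_j\nabla_kf\|.
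\]
The $\ell^r$ norm of a vector is $|\cdot|_r$, and $|\cdot|=|\cdot|_2$.

\begin{assumption}[Bounded influence]\label{a1}
$W$ is nonnegative with zero diagonal, its row and column sums are at most $K$, and $|\theta|\le K$ on $\Theta$. On $\Theta^+=\Theta+[-1,1]^p$, the rates lie in $[1/K,K]$ and are twice continuously differentiable in $\theta$, with first and second derivatives bounded by $K$. If $g$ is $\lambda_i$ or one of its first partial derivatives, then $d_j(g)\le KW_{ij}$.
\end{assumption}

After enlarging $K$, the conditions on the rates hold for \eqref{eq:spec} with bounded covariates, whatever the degrees. They also hold for any uniformly smooth and positive rates when the numbers of peers and followers are bounded, with $W$ the adjacency matrix. Assumption \ref{a1} is maintained throughout. The next one is used only where stated.

\begin{assumption}[Design]\label{a2}
The rates follow \eqref{eq:spec}, $|x_i|\le K$, and the first covariate is $1$. For some $\kappa>0$,
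\[
\sum_ix_ix_i^\top\succeq\kappa NI,\qquad \|W\|_F^2=\sum_{i,j}W_{ij}^2\ge\kappa N.
\]
\end{assumption}

With row-normalized weights, the last condition holds as soon as a positive share of individuals have a bounded, nonzero number of peers. The others may have any number. Below, $c$ and $C$ are positive constants that do not depend on $N$ and may change from line to line.

\subsection{Likelihood}

Let $T_i$ be the adoption time of $i$, with $T_i=\infty$ if $i$ has not adopted by $S$. The path has density
\begin{equation}\label{eq:density}
\prod_{i:\,T_i\le S}\lambda_i(Y(T_i-);\theta)\ \exp\Big(-\sum_i\int_0^{T_i\wedge S}\lambda_i(Y(t);\theta)\,dt\Big).
\end{equation}
The data $O$ are either the \emph{cross-section} $Y=Y(S)$, or the \emph{order}, which lists the $G=\sum_iY_i$ adopters from first to last without their dates. The likelihood $L_\theta(o)=\PP_\theta(O=o)$ is an integral of \eqref{eq:density}, evaluated in Theorem 2 of \citet{starck}. The maximum likelihood estimator $\hat\theta$ is any maximizer of $L_\theta(O)$ over $\Theta$.

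\subsection{Identification}

With one draw from one network, it is not enough that distinct parameters give distinct distributions. The distributions must separate as $N$ grows.

\begin{definition}
The data \emph{identify} $\theta$ if, for some $c_0,C_0>0$ and all $N$,
\begin{equation}\label{eq:id}
\sum_o\sqrt{L_\theta(o)L_\vartheta(o)}\le C_0e^{-c_0N|\theta-\vartheta|^2}\qquad(\theta,\vartheta\in\Theta).
\end{equation}
\end{definition}

\begin{definition}
A vector $f=(f_l)$ of at most $CN$ functions of $y$ is \emph{local} if $\sum_jd_j(f_l)\le C$ for each $l$ and $\sum_ld_j(f_l)\le C$ for each $j$. It is \emph{separating} if, in addition, $\mu(\theta)=\E_\theta f(Y)$ satisfies
\begin{equation}\label{eq:sep}
|\mu(\theta)-\mu(\vartheta)|^2\ge cN|\theta-\vartheta|^2\qquad(\theta,\vartheta\in\Theta).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:sep}
If a separating vector exists, the cross-section identifies $\theta$.
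\end{lemma}

To construct one, let $B_i$ be the set of $j\ne i$ who are peers of $i$, follow $i$, or share a follower with $i$. This relation is symmetric. Fix $D$, and call $i$ \emph{$D$-sparse} if $|B_j|\le D$ for all $j\in B_i\cup\{i\}$. If nobody has more than $\bar d$ peers or $\bar d$ followers, everybody is $D$-sparse for $D=2\bar d+\bar d^2$. Put $\chi_i=\prod_{j\in B_i}(1-y_j)$ if $i$ is $D$-sparse and $\chi_i=0$ otherwise, and let
\[
f^*(y)=\big(y_i,\ y_i(Wy)_i,\ \chi_iy_i,\ \chi_i(1-y_i)\big)_{i\le N}.
\]

\begin{theorem}[Identification]\label{thm:id}
Let Assumption \ref{a2} hold. There is $\varepsilon>0$, depending only on $K,S,\kappa,p$, with the following properties.
\begin{enumerate}
\item[(i)] If $\delta\ge-\varepsilon$ on $\Theta$ and at least $(1-\varepsilon)N$ individuals are $D$-sparse, then $f^*$ is separating, so the cross-section identifies $\theta$.
\item[(ii)] If $|\delta|\le\varepsilon$ on $\Theta$, the same conclusion holds with no sparsity condition.
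\item[(iii)] The order identifies $\theta$ with no sparsity condition and no restriction on $\delta$.
\end{enumerate}
\end{theorem}

\begin{example}[Quiet neighborhoods]\label{ex:quiet}
Write $\lambda_i^0=e^{x_i^\top\beta}$ and $\gamma_{ij}=e^{\delta W_{ij}}-1$. Given that nobody in $B_i$ has adopted by $S$, the odds that $i$ has adopted are exactly
\begin{equation}\label{eq:odds}
q_i(\theta)=\lambda_i^0\int_0^Se^{-\alpha_is}\,ds,\qquad \alpha_i=\sum_j\lambda_j^0\gamma_{ji}-\lambda_i^0 .
\end{equation}
This is a local version of the one-adopter probabilities that \citet{starck} uses for small groups. Conditioning on a neighborhood to remove the rest of the network goes back to \citet{besag}.

A larger $\delta$ lowers $q_i$, because an adopter is then less likely to remain alone. For $\delta\ge0$, a maximum principle shows that all these odds can be restored only by weakly raising every baseline rate. But higher baseline rates and a higher $\delta$ produce more adopters. Hence two parameter values cannot agree on both the odds and the expected number of adopters. The proof of (i) makes this quantitative.
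\end{example}

\begin{remark}[Contextual effects]
The vector $x_i$ may include weighted averages of the peers' characteristics. Under the rank condition, the cross-section therefore separates endogenous from contextual effects. Unlike the identification lemma of \citet{starck}, Theorem \ref{thm:id} relies on the functional form \eqref{eq:spec}.
\end{remark}

The condition on $\|W\|_F$ cannot be deleted, and part (iii) does not extend to the cross-section.

\begin{proposition}[Limits to identification]\label{prop:limits}
Let the rates follow \eqref{eq:spec}.
\begin{enumerate}
\item[(i)] Suppose that $x_i=1$, that $W$ is invariant under a transitive group of permutations, and that $\Theta$ has nonempty interior. Every estimator $\check\delta$ based on the order satisfies
$\sup_{\theta\in\Theta}\PP_\theta\big(|\check\delta-\delta|\ge c\min\{1,\|W\|_F^{-1}\}\big)\ge c$.
\item[(ii)] There is a sequence of designs satisfying Assumption \ref{a2}, with $\delta>0$ on $\Theta$, for which every estimator $\check\theta$ based on the cross-section satisfies
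$\sup_{\theta\in\Theta}\PP_\theta\big(|\check\theta-\theta|\ge cN^{-1/4}\big)\ge c$.
\end{enumerate}
\end{proposition}

If each individual gives weight $1/d$ to $d$ peers, the bound in (i) is of order $\sqrt{d/N}$. The case $d=N-1$ is the complete network of \citet[Example 3]{starck}.

\section{Asymptotic Theory}

Except in Theorem \ref{thm:normal}(iii), the results of this section allow the general rates of Assumption \ref{a1}. Theorem \ref{thm:id} verifies their identification hypotheses for the log-linear model.

\begin{theorem}[Consistency]\label{thm:cons}
Let the data be the cross-section or the order, and suppose that they identify $\theta$. For all $N$ and $r>0$,
\[
\sup_{\theta\in\Theta}\PP_\theta\big(\sqrt N\,|\hat\theta-\theta|>r\big)\le Ce^{-cr^2}.
\]
\end{theorem}

Given a separating vector $f$, define the least-squares estimator
\[
\tilde\theta\in\arg\min_{\vartheta\in\Theta}|f(Y)-\mu(\vartheta)|^2 .
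\]
Its criterion involves no sum over orderings, only expectations that can be obtained by simulating the process. With $\dot\mu$ the Jacobian of $\mu$ at $\theta$, let
\[
A_N=N^{-1}\dot\mu^\top\dot\mu,\qquad \Sigma_N=N^{-1}\Var_\theta\big(\dot\mu^\top f(Y)\big),\qquad V_N(\theta)=A_N^{-1}\Sigma_NA_N^{-1}.
\]

For maximum likelihood, let $z_i=\partial_\theta\ln\lambda_i$, let $\Lambda(y)=\sum_i(1-y_i)\lambda_i(y)$ be the total rate, and let $\dot\Lambda=\partial_\theta\Lambda$. Put $\ell(t)=\E_\theta\Lambda(Y(t))/N$ and $\bar z(t)=\E_\theta\dot\Lambda(Y(t))/(N\ell(t))$. When the order is observed, define
\begin{equation}\label{eq:J}
\begin{split}
J_N(\theta)={}&\frac1N\int_0^S\E_\theta\sum_i(1-Y_i(t))\,\lambda_i\,(z_i-\bar z(t))(z_i-\bar z(t))^\top dt\\
&+\frac{\big(\int_0^S\bar z\,dt\big)\big(\int_0^S\bar z\,dt\big)^\top}{\int_0^S\ell^{-1}dt},
\end{split}
\end{equation}
where $\lambda_i$ and $z_i$ are evaluated at $Y(t)$. The first term corresponds to the partial likelihood of \citet{cox}, and the second to the number of adopters. For the cross-section, define $J_N(\theta)=N^{-1}\Var_\theta(\partial_\theta\ln L_\theta(Y))$.

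\begin{theorem}[Asymptotic Normality]\label{thm:normal}
Let the true value $\theta$ be interior to $\Theta$.
\begin{enumerate}
\item[(i)] If $f$ is separating, the eigenvalues of $V_N(\theta)$ lie in $[c,C]$ and
\[
V_N(\theta)^{-1/2}\sqrt N(\tilde\theta-\theta)\overset{d}{\longrightarrow}\mathcal N(0,I).
\]
\item[(ii)] If the order is observed and identifies $\theta$, the eigenvalues of $J_N(\theta)$ lie in $[c,C]$ for large $N$ and
\[
J_N(\theta)^{1/2}\sqrt N(\hat\theta-\theta)\overset{d}{\longrightarrow}\mathcal N(0,I).
\]
The model is locally asymptotically normal with information $J_N(\theta)$, and $\hat\theta$ is asymptotically efficient.
\item[(iii)] The conclusions of (ii) hold for the cross-section if it identifies $\theta$, the rates follow \eqref{eq:spec} with $|x_i|\le K$, and
\begin{equation}\label{eq:weak}
|\delta|\Big(S+\max_i\sum_j|W_{ij}-W_{ji}|\Big)\le\varepsilon_1,
\end{equation}
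where $\varepsilon_1>0$ depends only on $K$.
\end{enumerate}
In each case the normalizing matrix may be evaluated at the estimator.
\end{theorem}

No convergence of the sequence of networks is assumed. Theorem \ref{thm:id}(i) and Theorem \ref{thm:normal}(i) together give standard confidence intervals from one cross-section of a sparse network, for every $\delta\ge0$ and every $S$. Condition \eqref{eq:weak} holds for small peer effects on any network. On a symmetric network it also holds for large peer effects if $S$ is short enough. Inference on the rates follows by the delta method.

\section*{Appendix: Proofs and auxiliary results}

\subsection*{Bounds on the process}

Let $\LL f=\sum_i\lambda_i\nabla_if$ be the generator and $P_t=e^{t\LL}$. Note that $\nabla_if(y)=0$ when $y_i=1$. Let $M_i(t)=Y_i(t)-\int_0^t(1-Y_i)\lambda_i\,ds$. Integrands against $dM_i$ are evaluated at $Y(t-)$. The bounds below are uniform in $\theta\in\Theta^+$ and $t\le S$. The first bound in the next lemma is the classical estimate of \citet[Chapter I]{liggett}.

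\begin{lemma}\label{lem:diff}
Componentwise, $a(P_tf)\le e^{KtW^\top}a(f)$ and $d(P_tf)\le e^{Ct(I+W^\top)}d(f)$. Both matrices have norm at most $C$ on $\ell^1$, $\ell^2$ and $\ell^\infty$.
\end{lemma}

\begin{proof}
The rule $\nabla_j(gh)=g\nabla_jh+(\nabla_jg)\sigma_jh$ gives
$\nabla_j\LL f=\LL\nabla_jf+\sum_i(\nabla_j\lambda_i)\sigma_j\nabla_if$.
By Duhamel's formula,
\begin{equation}\label{eq:duhamel}
\nabla_jP_tf=P_t\nabla_jf+\int_0^tP_{t-s}\sum_i(\nabla_j\lambda_i)\,\sigma_j\nabla_iP_sf\,ds .
\end{equation}
Since $P_t$ contracts the supremum norm, Gronwall's inequality gives the first bound. Next, $\nabla_k\nabla_j\LL f-\LL\nabla_k\nabla_jf$ equals
\[
\sum_i\big[(\nabla_k\lambda_i)\sigma_k\nabla_i\nabla_jf+(\nabla_j\lambda_i)\sigma_j\nabla_k\nabla_if+(\nabla_k\nabla_j\lambda_i)\sigma_k\sigma_j\nabla_if\big].
\]
The norms of these expressions, summed over $k$, are at most $Cd_j(f)+C\sum_iW_{ij}d_i(f)$. The second bound follows in the same way. Finally, $W$ has norm at most $K$ on the three spaces.
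\end{proof}

Call a random variable $F$ \emph{concentrated} if $\E e^{s(F-\E F)}\le e^{CNs^2}$ for all real $s$. Then $\PP(|F-\E F|>x)\le2e^{-cx^2/N}$, and $(F-\E F)/\sqrt N$ has bounded moments of every order.

\begin{lemma}\label{lem:conc}
Let $F=f(Y(t))$.
\begin{enumerate}
\item[(a)] $\sum_i\int_0^Sh_i\,dM_i$ is concentrated if the $h_i$ are predictable and $|h_i|\le C$. So is $F$ if $|a(f)|_\infty\le C$. Moreover $\Var F\le C|a(f)|^2$.
\item[(b)] The first and second derivatives of $\E_\theta F$ in $\theta$ are bounded by $C|a(f)|_1$ and $C|d(f)|_1$ respectively.
\item[(c)] Let $|d(f)|_\infty\le C$. Then $N^{-1}\Var_\theta F$ is $C$-Lipschitz in $\theta$. If it tends to $\sigma^2$, then $(F-\E F)/\sqrt N$ tends in law to $\mathcal N(0,\sigma^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $|s|\le c$, use the exponential martingale and
$\sum_i\int\lambda_i(e^{sh_i}-1-sh_i)\,dt\le CNs^2$.
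For $|s|>c$, use that the stochastic integral is bounded by $CN$. The claims about $F$ follow from Lemma \ref{lem:diff} and
\begin{equation}\label{eq:mart}
F-\E F=\sum_i\int_0^t\nabla_iP_{t-s}f\,dM_i(s).
\end{equation}

(b) Let dots on $\LL$ denote partial derivatives in $\theta$. Then
\begin{equation}\label{eq:deriv}
\partial_\theta P_tf=\int_0^tP_s\dot\LL P_{t-s}f\,ds .
\end{equation}
The norms of $\LL g$, $\dot\LL g$ and $\ddot\LL g$ are at most $K|a(g)|_1$. The product rule gives
\begin{equation}\label{eq:Lg}
a(\LL g),\ a(\dot\LL g)\le K(I+W^\top)\,d(g).
\end{equation}
A second derivative of $P_tf$ is a sum of integrals of terms $P\ddot\LL Pf$ and $P\dot\LL P\dot\LL Pf$. Lemma \ref{lem:diff} now gives both bounds.

(c) The predictable variation of \eqref{eq:mart} is $\int_0^t\Gamma_s(Y(s))\,ds$, where $\Gamma_s=\sum_i\lambda_i(\nabla_iP_{t-s}f)^2$. Its mean is $\Var F$. Lemma \ref{lem:diff} gives $|a(\Gamma_s)|_\infty\le C$, so its variance is $O(N)$ by (a). After division by $\sqrt N$, the martingale thus has jumps $O(N^{-1/2})$ and predictable variation tending in probability to $\sigma^2$. These two properties imply the normal limit \citep{rebolledo}. By \eqref{eq:deriv} and \eqref{eq:Lg}, $|a(\partial_\theta P_sf)|_\infty\le C$, whence $\|\partial_\theta\Gamma_s\|\le CN$. With (b), this yields $|\partial_\theta\Var_\theta F|\le CN$.
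\end{proof}

Three standard consequences of \eqref{eq:density} will be used. First, the score of the path is $\Delta=\sum_i\int_0^Sz_i\,dM_i$, and $\partial_\theta\ln L_\theta(O)=\E_\theta[\Delta\mid O]$. After division by $\sqrt N$, both have bounded moments of every order. Second,
\begin{equation}\label{eq:chi}
\E_\theta\big[(d\PP_\vartheta/d\PP_\theta)^2\big]\le e^{CN|\theta-\vartheta|^2}.
\end{equation}
Indeed, the left side is the mean of $\exp\sum_i\int_0^{T_i\wedge S}(\lambda_i(\vartheta)-\lambda_i(\theta))^2/\lambda_i(\theta)\,dt$ under the rates $\lambda_i(\vartheta)^2/\lambda_i(\theta)$. Third, if $\QQ$ and $\PP$ have possibly time-dependent rates $r_i$ and $\lambda_i$ in $[c,C]$, then
\begin{equation}\label{eq:KL}
\KL(\QQ\|\PP)\le C\,\E_\QQ\int_0^S\sum_i\ln^2(r_i/\lambda_i)\,dt ,
\end{equation}
because $r\ln(r/\lambda)-r+\lambda\le C\ln^2(r/\lambda)$ on that range.

\subsection*{Proof of Lemma \ref{lem:sep}}

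\begin{proof}
If a test of $\theta$ against $\vartheta$ has error probabilities $e_1$ and $e_2$, the Cauchy--Schwarz inequality bounds the left side of \eqref{eq:id} by $\sqrt{e_1}+\sqrt{e_2}$. Let $v=\vartheta-\theta$ and $u=(\mu(\vartheta)-\mu(\theta))/|v|$. Lemma \ref{lem:conc}(b) gives $|u|_\infty\le C$, so $u^\top f(Y)$ is concentrated. By \eqref{eq:sep}, its two means differ by at least $cN|v|$. Thresholding at their midpoint gives errors at most $2e^{-cN|v|^2}$.
\end{proof}

\subsection*{Odds in Example \ref{ex:quiet}}

\begin{proof}
Fix all times other than $T_i$, with $T_j=\infty$ on $B_i$. Compare \eqref{eq:density} at $T_i=S-s$ and at $T_i=\infty$. No peer of $i$ adopts, so the factor of $i$ is multiplied by $\lambda_i^0e^{\lambda_i^0s}$. A follower $j$ does not adopt and has no other adopting peer, so its factor is multiplied by $e^{-\lambda_j^0\gamma_{ji}s}$. No other factor changes. The ratio $\lambda_i^0e^{-\alpha_is}$ does not depend on the remaining times, and integration gives \eqref{eq:odds}.
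\end{proof}

\subsection*{Proof of Theorem \ref{thm:id}}

\begin{proof}
The vector $f^*$ is local. Its first two entries for individual $i$ have $d_j\le C(1_{i=j}+W_{ij})$. The other two depend on at most $D+1$ coordinates, and by symmetry each $j$ lies in $B_i$ for at most $D$ individuals $i$ who are $D$-sparse.

Fix $\theta\ne\vartheta$ in $\Theta$ and write $v=\vartheta-\theta=(v_\beta,v_\delta)$. Exchanging them if necessary, assume $v_\delta\ge0$. Let
\[
b_i=x_i^\top v_\beta,\qquad \langle u\rangle=N^{-1}|u|_1,\qquad \eta=N^{-1/2}|\mu(\vartheta)-\mu(\theta)|.
\]
Since $|b|_\infty\le K|v_\beta|$ and $|b|^2\ge\kappa N|v_\beta|^2$,
\begin{equation}\label{eq:b}
|v_\beta|\le C\langle b\rangle .
\end{equation}
In (i) and (ii) the goal is to bound $|v|$ by a constant multiple of $\eta$. Constants without subscripts depend only on $K,S,\kappa,p$.

\paragraph{Part (i): the maximum principle.}
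Let $r_i=\ln q_i(\vartheta)-\ln q_i(\theta)$. Always $|r_i|\le C|v|$. For $D$-sparse $i$, $q_i$ is the ratio of $\E[\chi_iY_i]$ to $\E[\chi_i(1-Y_i)]$. The denominator is at least $e^{-(D+1)KS}$, and $q_i\ge c$. Hence
\begin{equation}\label{eq:r}
\langle r\rangle\le C_D\,\eta+C\varepsilon|v|.
\end{equation}

Let $\tau_i=\int_0^Sse^{-\alpha_is}ds\big/\int_0^Se^{-\alpha_is}ds$. The derivative of $\ln q_i$ in the direction $v$ is
\begin{equation}\label{eq:dq}
(1+\tau_i\lambda_i^0)\,b_i-\tau_i\sum_j\lambda_j^0\gamma_{ji}\,b_j-v_\delta\,\tau_i\sum_j\lambda_j^0W_{ji}e^{\delta W_{ji}} .
\end{equation}
Let $\gamma^+_{ji}=\max\{\gamma_{ji},0\}$. The key inequality is
\begin{equation}\label{eq:dom}
1+\tau_i\lambda_i^0-\tau_i\sum_j\lambda_j^0\gamma_{ji}^+\ge c .
\end{equation}
It is obvious for $\delta<0$. For $\delta\ge0$ the left side is $1-\tau_i\alpha_i$. Integration by parts shows that this equals $Se^{-\alpha_iS}/\int_0^Se^{-\alpha_is}ds$, and $|\alpha_i|\le C$.

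Since $\delta\ge-\varepsilon$, replacing $\gamma$ by $\gamma^+$ changes \eqref{eq:dq} by at most $C\varepsilon|v|$. Average \eqref{eq:dq} over the segment from $\theta$ to $\vartheta$, which gives $r_i$, and divide by the average of $1+\tau_i\lambda_i^0$. The result is
\[
b=Rb+v_\delta u+\tilde r,\qquad 0\le u_i\le C,\qquad |\tilde r_i|\le|r_i|+C\varepsilon|v|,
\]
where $0\le R_{ij}\le CW_{ji}$. By \eqref{eq:dom}, the row sums of $R$ are at most a constant $\rho<1$. Its column sums are at most $C$. Iterating $k$ times gives $b=v_\delta w+e$, with
\[
w=\sum_{l<k}R^lu,\qquad e=R^kb+\sum_{l<k}R^l\tilde r .
\]
The row sums give $0\le w_i\le C$, uniformly in $k$, and $|R^kb|_\infty\le C\rho^k|v|$. The column sums control the remaining terms in $\ell^1$. With \eqref{eq:r},
\begin{equation}\label{eq:e}
\langle e\rangle\le(C\rho^k+C_k\varepsilon)|v|+C_{k,D}\,\eta .
\end{equation}

\paragraph{Part (i): the number of adopters.}
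View $G$ as the function $\sum_iy_i$, so that $\nabla_jG=1-y_j$. For $\varepsilon$ small,
\begin{equation}\label{eq:pos}
c(1-y_j)\le\nabla_jP_tG(y)\le C .
\end{equation}
The upper bound is Lemma \ref{lem:diff}. For the lower bound it suffices to take $y_j=0$, where the first term of \eqref{eq:duhamel} is at least $e^{-KS}$. If $\delta\ge0$, then $\nabla_j\lambda_i\ge0$, and every term obtained by iterating \eqref{eq:duhamel} is nonnegative. If $-\varepsilon\le\delta<0$, then $\|\nabla_j\lambda_i\|\le K\varepsilon W_{ij}$, and the integral in \eqref{eq:duhamel} is at most $C\varepsilon$ in absolute value.

By \eqref{eq:deriv}, the derivative of $\E G$ in the direction $v$ is
\[
\int_0^S\E\sum_i\lambda_i\,\big(b_i+v_\delta(WY(t))_i\big)\,\nabla_iP_{S-t}G(Y(t))\,dt .
\]
Here $b_i\ge e_i$. The bounds on the rates give $\PP(Y_i(t)=0,Y_j(t)=1)\ge ct$ for $i\ne j$, and $\sum_{i,j}W_{ij}\ge\kappa N/K$. By \eqref{eq:pos}, the derivative is therefore at least $N(cv_\delta-C\langle e\rangle)$ along the whole segment. As $|\E_\vartheta G-\E_\theta G|\le N\eta$, it follows that $v_\delta\le C(\eta+\langle e\rangle)$. Also $\langle b\rangle\le Cv_\delta+\langle e\rangle$, so \eqref{eq:b} yields
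\[
|v|\le C(\eta+\langle e\rangle).
\]
Insert \eqref{eq:e}. Choose $k$ and then $\varepsilon$, neither depending on $D$, so that the coefficient of $|v|$ on the right is at most $1/2$. This proves (i).

\paragraph{Part (ii).}
Let $\pi_i=\E Y_i$ and $\nu=N^{-1}\sum_{i,j}W_{ij}\Cov(Y_i,Y_j)$. By Lemma \ref{lem:conc}(b), they have bounded first and second derivatives. Also $|\nu(\vartheta)-\nu(\theta)|\le C\eta$.

At $\delta=0$ individuals are independent, so $\partial_\beta\nu=0$ and $\partial_\beta\pi_i=S\lambda_i^0e^{-S\lambda_i^0}x_i$. In addition,
\[
\E[Y_i\mid Y(t)]-\pi_i=e^{-\lambda_i^0(S-t)}\big(Y_i(t)-\E Y_i(t)\big).
\]
Applying \eqref{eq:deriv} to $(y_i-\pi_i)(y_j-\pi_j)$ shows that, at $\delta=0$ and for $i\ne j$, $\partial_\delta\Cov(Y_i,Y_j)$ equals
\[
e^{-(\lambda_i^0+\lambda_j^0)S}\int_0^S\big[\lambda_i^0W_{ij}(1-e^{-\lambda_j^0t})+\lambda_j^0W_{ji}(1-e^{-\lambda_i^0t})\big]dt\ \ge\ cW_{ij}.
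\]
Thus $\partial_\delta\nu\ge c$ at $\delta=0$. Along the segment, all gradients are within $C\varepsilon$ of their values at $\delta=0$. Integrating them gives
\[
v_\delta\le C(\eta+\varepsilon|v|),\qquad \langle b\rangle\le C(\eta+v_\delta+\varepsilon|v|).
\]
With \eqref{eq:b}, this proves (ii) for small $\varepsilon$.

\paragraph{Part (iii).}
As in Lemma \ref{lem:sep}, it suffices to find a test with errors at most $Ce^{-cN|v|^2}$. One may assume $N$ large. Write $v/|v|=(u_1,u_\beta,u_\delta)$, where $u_1$ is the intercept coordinate.

A change in the intercept rescales time, so $\partial_{\beta_1}\E G=S\,\E\Lambda(Y(S))\ge cN$. The other derivatives of $\E G$ are $O(N)$. Hence there is $c_1>0$ such that $|\E_\vartheta G-\E_\theta G|\ge cN|v|$ whenever $|(u_\beta,u_\delta)|\le c_1$. In that case the concentrated statistic $G$ provides the test.

Otherwise, let $h_i=v^\top z_i/|v|$ and
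\[
Q(y)=N^{-1}\sum_{i,k}(1-y_i)(1-y_k)\big(h_i(y)-h_k(y)\big)^2 .
\]
This is a quadratic form in $(u_\beta,u_\delta)$, and each coefficient $g$ satisfies $|d(g)|_\infty\le C$. By \eqref{eq:Lg}, the coefficients of $\LL Q$ and $\LL^2Q$ are $O(N)$. The rank condition gives $Q(0)\ge2\kappa N|u_\beta|^2$. When $u_\beta=0$,
\[
\LL Q(0)=\frac{2u_\delta^2}{N}\sum_j\lambda_j^0\Big[(N-1)\sum_iW_{ij}^2-\Big(\sum_iW_{ij}\Big)^2\Big]\ge cNu_\delta^2 .
\]
A Taylor expansion in $t$ therefore gives
\[
N^{-1}\E_\vartheta Q(Y(t))\ge2\kappa|u_\beta|^2+t\big(cu_\delta^2-C|u_\beta|\big)-Ct^2\ge c\,c_1^2\,t-Ct^2 .
\]
Since $Q\ge0$, the integral $\int_0^SQ(Y(t))\,dt$ has mean at least $cN$. It is concentrated, by Lemma \ref{lem:conc}(a) and Jensen's inequality. So it exceeds $cN$ outside an event of $\PP_\vartheta$-probability $Ce^{-cN}$.

Let $\bar h_\theta(y)$ be the mean of $h_i(y)$ over non-adopters, with weights $\lambda_i(y;\theta)$. The partial likelihood score $U=\sum_i\int_0^S(h_i-\bar h_\theta)\,dY_i$ is a function of the order. Under $\theta$ it is a concentrated martingale with mean zero. Under $\vartheta$ it is such a martingale plus $\int_0^S\Lambda\,(\bar h_\vartheta-\bar h_\theta)\,dt$. The derivative of $\bar h_{\theta+sv}$ in $s$ is $|v|$ times a weighted variance of the $h_i$. With $n\ge1$ non-adopters, that variance is at least $cNQ/n^2$, and $\Lambda\ge cn$. The drift is thus at least $c|v|\int_0^SQ\,dt$. Since $|v|\le2K$, comparing $U$ with a small multiple of $N|v|$ gives the test.
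\end{proof}

\subsection*{Proof of Proposition \ref{prop:limits}}

\begin{proof}
Suppose that some law $\QQ$ of the data has divergence $\KL(\QQ\|\cdot)\le C$ from both $L_\theta$ and $L_\vartheta$. An event of $\QQ$-probability at least $1/2$ then has probability at least $e^{-2C}/4$ under both. Apply this to the event that the estimator is closer to its target under $\theta$ than to its target under $\vartheta$, or to the complement. Under one of the two values, the error is at least half the distance between the targets with probability at least $c$. It remains to find $\theta$, $\vartheta$ and $\QQ$.

\paragraph{Part (i).}
Take $\theta$ interior. By symmetry, $m(t)=\E_\theta(WY(t))_i$ does not depend on $i$. Let $\epsilon=c\min\{1,\|W\|_F^{-1}\}$ and $\vartheta=(\beta+b,\delta+\epsilon)$, where $b$ solves $\int_0^Se^{-b-\epsilon m(t)}dt=S$. Then $|b|\le K\epsilon$, so $\vartheta\in\Theta$ for small $c$. Multiplying all rates under $\vartheta$ by $e^{-b-\epsilon m(t)}$ is a time change that fixes $S$, and it preserves the law of the order. The new rates are $\lambda_i(y;\theta)e^{\epsilon((Wy)_i-m(t))}$. By \eqref{eq:KL} and Lemma \ref{lem:conc}(a),
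\[
\KL(L_\theta\|L_\vartheta)\le C\epsilon^2\int_0^S\sum_i\Var_\theta(WY(t))_i\,dt\le C\epsilon^2\|W\|_F^2\le C .
\]
Take $\QQ=L_\theta$.

\paragraph{Part (ii).}
The entire function $\varphi(z)=\int_0^{1/2}e^{-zs}(1-s)^{-1}ds$ has a zero $z_0$. Otherwise Hadamard's theorem would give $\varphi(z)=e^{az+b}$ with $a$ real, since $\varphi>0$ on the real line. This contradicts $\varphi(it)\to0$ as $t\to\infty$.

Put $\delta=4|z_0|>0$, $\omega=z_0/\delta$ and $\zeta=e^{2\pi i/3}$. The $3\times3$ matrix $\Omega_{kl}=\frac13(1+2\operatorname{Re}(\omega\zeta^{k-l}))$ is doubly stochastic. It has the eigenvector $(\zeta^k)_k$, with eigenvalue $\omega$.

Let $N=5n$. Place $2n$ individuals in isolated mutual pairs with weight $1$, so that $\|W\|_F^2\ge2n$. Split the others into three groups of size $n$. A member of group $k$ spreads the weight $\Omega_{kl}$ evenly over the other individuals in group $l$. The covariates are an intercept and the three group indicators. Let $\beta_k$ now denote the logarithm of the baseline rate in group $k$, and consider
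\[
H_k'=\exp\Big(\beta_k+\delta\sum_l\Omega_{kl}\pi_l\Big),\qquad \pi_k=1-e^{-H_k},\qquad H_k(0)=0 .
\]
Choose $\theta$ with equal $\beta_k$, so that all $\pi_k$ equal one function $\pi$, and with $\pi(S)=1/2$. This is possible because the common value rescales time. Let $\Theta$ be a small ball around $\theta$. Assumptions \ref{a1} and \ref{a2} hold.

Let $\theta^\epsilon$ add $\epsilon\operatorname{Re}\zeta^k$ to $\beta_k$ and leave the pairs unchanged. Write $H^\epsilon,\pi^\epsilon$ for the corresponding solution. Its derivative in $\epsilon$ at $0$ is $\partial_\epsilon H_k=\operatorname{Re}(\xi\zeta^k)$, where, with $\pi$ as the time variable,
\[
\frac{d\xi}{d\pi}=\frac1{1-\pi}+z_0\xi,\qquad \xi=0\text{ at }\pi=0 .
\]
At date $S$, $\xi=e^{z_0/2}\varphi(z_0)=0$. Hence $H_k^\epsilon(S)=\ln2+O(\epsilon^2)$.

Under $\QQ^\epsilon$, let the pairs follow the model. Let the members of group $k$ adopt independently, with cumulative hazard $H_k^\epsilon(t)\ln2/H_k^\epsilon(S)$. Their final outcomes are fair coins, so the law $\QQ$ of the cross-section does not depend on $\epsilon$. For $i$ in group $k$, $(WY(t))_i$ has mean $\sum_l\Omega_{kl}\pi_l^\epsilon(t)+O(\epsilon^2)$ and variance $O(1/n)$ under $\QQ^\epsilon$. By \eqref{eq:KL},
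\[
\KL(\QQ\|L_{\theta^\epsilon})\le C(1+N\epsilon^4).
\]
Apply this with $\epsilon=0$ and with $\epsilon=cN^{-1/4}$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:cons}}

From now on, a subscript $u$ refers to the parameter $\theta+u/\sqrt N$. Let $Z(u)=L_u(O)/L_0(O)$ and $\psi_u=\partial_u\ln Z(u)$. Recall that $\psi_u$ has bounded moments under $\PP_u$. Fix an integer $m>p$.

\begin{proof}
The method is that of \citet{ih}. Take a unit cube $\mathcal C$ containing a point $u_0$ of $\sqrt N(\Theta-\theta)$. Let $A=\{Z(u_0)\le1\}$ and $\rho=C_0e^{-c_0|u_0|^2}$. By \eqref{eq:id}, $\PP_0(A^c)\le\rho$ and $\PP_{u_0}(A)\le\rho$. By \eqref{eq:chi}, $\PP_u(A)\le C\rho^{1/2}$ for $u\in\mathcal C$. Sobolev's inequality for $Z^{1/m}$ gives
\[
\E_0\Big[1_A\sup_{\mathcal C}Z\Big]\le C\int_{\mathcal C}\E_u\big[1_A(1+|\psi_u|^m)\big]du\le C\rho^{1/4}.
\]
Hence $\PP_0(\sup_{\mathcal C}Z\ge1)\le Ce^{-c|u_0|^2}$. As $Z\ge1$ at $\sqrt N(\hat\theta-\theta)$, it remains to sum over the lattice cubes that meet $\{u\in\sqrt N(\Theta-\theta):|u|>r\}$.
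\end{proof}

\subsection*{Proof of Theorem \ref{thm:normal}}

\subsubsection*{Least squares}

\begin{proof}
Let $g(\vartheta)=N^{-1/2}\dot\mu(\vartheta)^\top(f(Y)-\mu(\theta))$. By Lemma \ref{lem:conc}(a) and (b), $g$ and its derivative have bounded $m$th moments at each point of $\Theta^+$. By Morrey's inequality, the H\"older norm of $g$ with exponent $1-p/m$ is $O_P(1)$. Comparing the criterion at $\tilde\theta$ and at $\theta$ gives
\[
cN|\tilde\theta-\theta|^2\le|\mu(\tilde\theta)-\mu(\theta)|^2\le2\sqrt N\,|\tilde\theta-\theta|\sup|g| ,
\]
so $\tilde\theta-\theta=O_P(N^{-1/2})$. The first-order condition then reads
\[
A_N\sqrt N(\tilde\theta-\theta)=g(\theta)+o_P(1).
\]
Both $A_N$ and $\Sigma_N$ are bounded, and $A_N\succeq cI$ by \eqref{eq:sep}. The covariance between $g(\theta)$ and $\Delta/\sqrt N$ is $A_N$, so $\Sigma_N\succeq cI$ by Cauchy--Schwarz. Lemma \ref{lem:conc}(c), applied to linear combinations along subsequences on which $A_N$ and $\Sigma_N$ converge, gives the normal limit. Lemma \ref{lem:conc} also shows that both matrices are $C$-Lipschitz in $\theta$. Thus $V_N(\tilde\theta)-V_N(\theta)=o_P(1)$.
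\end{proof}

\subsubsection*{A criterion for maximum likelihood}

\begin{lemma}\label{lem:lan}
Suppose that the data identify $\theta$, that $J_N$ is a bounded sequence of nonrandom symmetric matrices, and that for each $u$,
\begin{equation}\label{eq:lin}
\psi_u-\psi_0+J_Nu\longrightarrow0\quad\text{in $\PP_0$-probability}.
\end{equation}
Then the conclusions of Theorem \ref{thm:normal}(ii) hold.
\end{lemma}

\begin{proof}
Let $r(u)=\ln Z(u)-u^\top\psi_0+u^\top J_Nu/2$. Its gradient is the left side of \eqref{eq:lin}, and $r(0)=0$. Fix a ball $\mathcal B$ around $0$ and let $A=\{|\psi_0|\le M\}$. On $A$ one has $e^{r}\le C_{M,\mathcal B}Z$ throughout $\mathcal B$. Morrey's inequality gives
\[
\E_0\Big[1_A\sup_{\mathcal B}|e^{r/m}-1|^m\Big]\le C_{M,\mathcal B}\int_{\mathcal B}\E_u\big[1_A|\partial_ur|^m\big]du .
\]
By \eqref{eq:chi}, the convergence \eqref{eq:lin} also holds under $\PP_u$. Moreover, $1_A\partial_ur$ is bounded in $L^{2m}(\PP_u)$, uniformly on $\mathcal B$. So the right side tends to zero. Since $M$ is arbitrary, $\sup_{\mathcal B}|r|=o_P(1)$.

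Pass to a subsequence along which $J_N\to J$ and $\psi_0$ tends in law to some $\psi$. The variables $Z(u)$ have mean one and are bounded in $L^2$. Hence $\E e^{u^\top\psi}=e^{u^\top Ju/2}$ for every $u$, that is, $\psi\sim\mathcal N(0,J)$. This is local asymptotic normality. It also gives $\E_0\sqrt{Z(u)}\to e^{-u^\top Ju/8}$, so \eqref{eq:id} forces $J\succeq8c_0I$. By Theorem \ref{thm:cons} and the uniform expansion,
\[
\sqrt N(\hat\theta-\theta)=J_N^{-1}\psi_0+o_P(1).
\]
This representation gives both the normal limit and efficiency.
\end{proof}

\subsubsection*{Maximum likelihood with the order}

\begin{proof}
Note that $c\le\ell\le C$. Let $\xi=\int_0^S\bar z\,dt\big/\int_0^S\ell^{-1}dt$ and $w(t)=\bar z(t)-\xi/\ell(t)$, both computed at $\theta$. Then $\int_0^Sw\,dt=0$. Multiplying all rates by $1+\epsilon^\top w(t)$, for a small vector $\epsilon$, is therefore a time change that preserves the law of the order. Its score at $\epsilon=0$, which is $\sum_i\int w\,dM_i$, has conditional mean zero given $O$. This holds at every parameter value. With a superscript $u$ marking evaluation at $\theta+u/\sqrt N$,
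\[
\psi_u=\E_u[U_u\mid O],\qquad U_u=N^{-1/2}\sum_i\int_0^S(z_i^u-w)\,dM_i^u .
\]

I claim that $U_u$ is nearly a function of $O$. Define $\tilde U_u$ by replacing $w$ with $\tilde w=(\dot\Lambda^u-N\xi)/\Lambda^u$. Until everybody has adopted, $\sum_i(1-y_i)\lambda_i^u(z_i^u-\tilde w)=N\xi$. So $\tilde U_u$ equals a function of the order, up to an error of at most $C\sqrt N\,1_{G=N}$. By Lemma \ref{lem:conc}, $\Lambda^u(Y(t))/N$ and $\dot\Lambda^u(Y(t))/N$ are within $O(N^{-1/2})$ of $\ell(t)$ and $\ell(t)\bar z(t)$ in $L^2(\PP_u)$. Furthermore, $\PP_u(G>(1-c)N)\le Ce^{-cN}$, and $|\tilde w|\le CN$ whenever $\Lambda^u>0$. Hence
\[
\E_u|U_u-\tilde U_u|^2=N^{-1}\int_0^S\E_u\big[|w-\tilde w|^2\Lambda^u\big]dt\longrightarrow0 .
\]
This proves the claim, and so $\psi_u-U_u\to0$ in $L^2(\PP_u)$. By \eqref{eq:chi}, it also tends to zero in $\PP_0$-probability.

Now
\[
\sqrt N(U_u-U_0)=\sum_i\int_0^S(z_i^u-z_i)\,dM_i-\sum_i\int_0^S(z_i^u-w)(1-Y_i)(\lambda_i^u-\lambda_i)\,dt .
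\]
The first sum is $O_P(1)$. Expanding the second gives
\[
U_u-U_0=-\Big(N^{-1}\int_0^S\sum_i(1-Y_i)\lambda_i(z_i-w)z_i^\top dt\Big)u+o_P(1).
\]
By Lemma \ref{lem:conc}(a), the matrix in parentheses differs from its mean by $o_P(1)$. Substituting $w=\bar z-\xi/\ell$ shows that the mean is \eqref{eq:J}. Thus \eqref{eq:lin} holds. By Lemma \ref{lem:conc}(b), the matrix \eqref{eq:J} is $C$-Lipschitz in $\theta$, so it may be evaluated at $\hat\theta$.
\end{proof}

\subsubsection*{Maximum likelihood with the cross-section}

I use the cluster expansion of \citet{kp}, in the form given by \citet[Theorem 1, with $a(U)=|U|$]{ueltschi}. Let nonempty sets $U\subset\{1,\dots,N\}$ carry complex weights with $|\zeta(U)|\le\bar\zeta(U)$, and suppose that
\begin{equation}\label{eq:KP}
\sum_{U\ni j}\bar\zeta(U)e^{|U|}\le1\quad\text{for every }j.
\end{equation}
Then the sum of $\prod_l\zeta(U_l)$ over collections of disjoint sets equals $e^\Xi$, where
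\[
\Xi=\sum_{n\ge1}\ \sum_{U_1,\dots,U_n}\phi(U_1,\dots,U_n)\prod_l\zeta(U_l)
\]
and the real coefficients $\phi$ do not depend on the weights. The sum of $|\phi|\prod_l\bar\zeta(U_l)$ over tuples whose union contains $j$ is at most $1$.

\begin{proof}
Let $\vartheta=(\beta,\delta)$ range over a small complex ball of radius $\eta\le1$ around the true value $(\beta_*,\delta_*)$. Put $\lambda_i^*=e^{x_i^\top\beta_*}$. On the event $Y=y$,
\[
\sum_{i,j}W_{ij}1_{T_j<T_i\le S}=\tfrac12y^\top Wy+\tfrac12\sum_{i<j:\ y_i=y_j=1}(W_{ij}-W_{ji})\operatorname{sgn}(T_i-T_j).
\]
Also $\lambda_i(Y(t))=\lambda_i^0\prod_j(1+\gamma_{ij}Y_j(t))$. Let $\nu_y$ be the product law under which $T_i=\infty$ if $y_i=0$, and $T_i$ has density proportional to $e^{-\lambda_i^*t}$ on $[0,S]$ if $y_i=1$. Integrating \eqref{eq:density} gives
\[
L_\vartheta(y)=k(y)\exp\Big(\sum_iy_ix_i^\top\beta+\tfrac\delta2y^\top Wy\Big)\int\exp\Big(\sum_F\Phi_F\Big)d\nu_y ,
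\]
where $k(y)$ does not depend on $\vartheta$ and $\Phi_F$ depends only on the times $(T_i)_{i\in F}$. The functions $\Phi_F$ collect three kinds of terms:
\begin{itemize}
\item $-(\lambda_i^0-\lambda_i^*)(T_i\wedge S)$, for $F=\{i\}$;
\item $\frac\delta2(W_{ij}-W_{ji})\operatorname{sgn}(T_i-T_j)$ if both times are finite, for $F=\{i,j\}$;
\item $-\lambda_i^0\int_0^{T_i\wedge S}\prod_{j\in H}\gamma_{ij}Y_j(t)\,dt$, for $F=\{i\}\cup H$ with $H\ne\emptyset$.
\end{itemize}
Let $\|\Phi_F\|$ be the supremum over times and over the ball. One has $|\gamma_{ij}|\le C|\delta|W_{ij}$, so $\prod_j(1+e^2\sup|\gamma_{ij}|)\le C$. The bounds on row and column sums then give
\[
\sum_{F\ni j}e^{2|F|}\|\Phi_F\|\le C(|\delta_*|+\eta)\Big(S+\max_i\sum_l|W_{il}-W_{li}|\Big),
\]
with $C$ depending only on $K$. Choose $\varepsilon_1$ and $\eta$, independently of $N$, so that this is at most $1/4$.

Expand $\prod_F(1+(e^{\Phi_F}-1))$ and group the sets $F$ into families connected by overlaps. Since $\nu_y$ is a product law, the integral becomes a sum over collections of disjoint sets, with
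\[
\zeta(U)=\sum_{\mathcal F\text{ connected},\ \bigcup\mathcal F=U}\ \int\prod_{F\in\mathcal F}(e^{\Phi_F}-1)\,d\nu_y .
\]
Define $\bar\zeta(U)$ by replacing each factor with $2\|\Phi_F\|$. To verify \eqref{eq:KP}, put $b_F=2\|\Phi_F\|e^{|F|}$. Let $s_n$ be the maximum over $j$ of the sum of $\prod_{F\in\mathcal F}b_F$ over connected families that cover $j$ and have at most $n$ members. Removing the members that contain $j$ leaves disjoint connected families, each meeting a removed set. Therefore
\[
1+s_{n+1}\le\max_j\exp\Big(\sum_{F\ni j}b_F(1+s_n)^{|F|}\Big).
\]
Since $s_0=0$ and $\sum_{F\ni j}b_Fe^{|F|}\le1/2$, induction gives $1+s_n\le e^{1/2}$. This implies \eqref{eq:KP}.

Consequently $\ln L_\vartheta(y)$ is an affine function of $\vartheta$ plus a holomorphic function $\Xi(y,\vartheta)$. Each $\zeta(U)$ depends on $y$ only through its coordinates in $U$, so $|\Xi|\le N$ and $|\nabla_j\Xi|\le2$. Cauchy's estimates on a smaller ball show that the second and third derivatives of $\ln L_\vartheta$ are $O(N)$, and that each second derivative $g$ satisfies $|a(g)|_\infty\le C$. By Lemma \ref{lem:conc}(a) and the information identity,
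\[
-N^{-1}\partial_\theta^2\ln L_\theta(Y)=J_N(\theta)+o_P(1).
\]
A Taylor expansion gives \eqref{eq:lin}, and Lemma \ref{lem:lan} applies. The same bounds and Lemma \ref{lem:conc}(b) make $J_N$ $C$-Lipschitz near $\theta$, so it may be evaluated at $\hat\theta$.
\end{proof}

\end{document}
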